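\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{exam}{\textsf{Example}}[section]
\newtheorem{rmq}{\textsf{Remark}}
\theoremstyle{plain}
\newtheorem{theo}{\textsc{Theorem}}[section]
\newtheorem{lem}{\textsc{Lemma}}[section]
\newtheorem{prop}{\textsc{Proposition}}[section]
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\title{Averaged null controllability of finitely many heat equations with variable diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
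We study a finite family of heat equations, with different variable coefficients, driven by a single localized control. We prove that any weighted average of the states can be steered exactly to zero, in any time and from any open set, provided that the diffusivities are Lipschitz and pairwise distinct at one point of the control region at the final time. For finitely supported laws, this answers a question of L\"u and Zuazua on random heat equations. The result extends to globally Lipschitz semilinear equations. It also holds for smooth anisotropic diffusion matrices without a common complex eikonal, which is a generic condition. The proof has two ingredients. An algebraic elimination on the adjoint system shows that, at small scales, an unobserved solution is almost polynomial in time. A weighted estimate then turns this information into an observability inequality with a compact remainder. We end with an explicit pair of equations whose average cannot be controlled, although their diffusion matrices differ at every point of the control region.
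\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}

Fix a time $T>0$, a smooth bounded connected open set $\Omega\subset\mathbb R^d$ ($d\geqslant1$) and a nonempty open subset $\omega$ of $\Omega$. We write $Q_T:=(0,T)\times\Omega$, $\Sigma_T:=(0,T)\times\partial\Omega$ and $\omega_T:=(0,T)\times\omega$. We are interested in $N\geqslant2$ equations that share the same control $u\in L^2(\omega_T)$:
\begin{equation}\label{primal}
\left\{\begin{array}{ll}
\partial_ty_i-\Div(a_i\nabla y_i)+c_iy_i=\mathbf 1_\omega u&\mbox{in }Q_T,\\
y_i=0&\mbox{on }\Sigma_T,\\
y_i(0,\cdot)=y_i^0&\mbox{in }\Omega,
\end{array}\right.\qquad i=1,\dots,N.
\end{equation}
Throughout, the matrices $a_i(t,x)$ are real symmetric, positive definite and Lipschitz on $\overline{Q_T}$, and $c_i\in L^\infty(Q_T)$. For $y^0\in L^2(\Omega)^N$, each $y_i$ is uniquely defined in
$$W(0,T):=L^2((0,T),H^1_0(\Omega))\cap H^1((0,T),H^{-1}(\Omega)).$$

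System \eqref{primal} models the heating of a medium whose properties are uncertain. The $i$-th scenario has probability $\theta_i$, and the control must be chosen without knowing which scenario occurs. More generally, we fix real numbers $\theta_1,\dots,\theta_N$ with $\theta_1+\dots+\theta_N=1$. The system is \emph{null controllable in average} if, for every $y^0$, some control gives
\begin{equation}\label{goal}
\theta_1y_1(T)+\dots+\theta_Ny_N(T)=0\quad\mbox{in }\Omega .
\end{equation}
It is \emph{simultaneously null controllable}, in the terminology of \cite{Lions}, if one can obtain $y_1(T)=\dots=y_N(T)=0$.

Averaged controllability was introduced by Zuazua in \cite{Zu14}. For the equation $\partial_ty-\alpha\Delta y=\mathbf 1_\omega u$ with a random \emph{constant} $\alpha$, it has been studied in \cite{LuZu,CGM,BZ}; see \cite{BE} for the Schr\"odinger equation. In that situation all the generators have the same eigenfunctions, so the averaged dynamics can be computed. The case of a general random principal part is listed as an open problem by L\"u and Zuazua in \cite[Section 5.2]{LuZu}. They obtain approximate controllability in average from analyticity, and point out that this argument gives no quantitative information. To our knowledge, the question has remained open in dimension $d\geqslant 2$ even for two equations with smooth diffusivities depending on $x$.

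By duality, one has to recover solutions of different equations from their sum on $\omega$. If the operators commute, one summand can be isolated by applying all the other operators to the sum (see \cite{Zu16}). Likewise, the Kalman-type criteria of \cite{ABDG,LiZu}, and the recent one of \cite{ALL} for time-dependent diffusion matrices, concern systems built on a single scalar elliptic operator. A reflection argument allows one to control the Dirichlet and Neumann problems for the same operator simultaneously \cite{BM}. For \emph{wave} equations, different variable speeds can be separated by microlocal analysis under geometric control conditions \cite{LaZu,Niu}, because the characteristic sets are disjoint. Heat equations have no real characteristics that could play this role. Moreover, the sum does not always determine the summands: two eigenfunctions of different operators may cancel on an open set \cite[Theorem 5.1]{Niu}.

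We solve the problem for finite families under a local condition on the diffusion matrices, with no assumption of commutation or analyticity. Laws with infinite support are not considered here.

The article is arranged in the following way. The results are stated in Section \ref{s:main}, and Section \ref{s:obs} deals with the adjoint system. In Section \ref{s:alg}, we show that a solution whose sum is small is close to a polynomial in time on small parabolic cylinders. For anisotropic matrices this uses algebraic solvability, a method that goes back to Gromov \cite[Section 2.3.8]{Gromov} and was applied to the control of PDEs in \cite{CL}. As in \cite{DL}, the elimination is carried out on the adjoint system. We only need it modulo lower-order terms, and we obtain it from Gabber's theorem \cite{Gabber}. In Section \ref{s:w}, we sum the local inequalities against weights of the form $e^{-\rho(x)/t}$. The point is that $\rho$ may be as steep as we wish, which makes the remainder compact. In Section \ref{s:cu}, we remove this remainder by a compactness--uniqueness argument (see \cite{BLR} for this method, and \cite{Olive} for a recent version adapted to null controllability). The controllability results are deduced in Section \ref{s:con}, and Section \ref{s:ex} contains the counterexample.

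\subsection{Main results}\label{s:main}

\subsubsection{Proportional diffusion matrices}

Our first condition reads as follows.
\begin{itemize}
\item[(H1)] There exists $x_0\in\omega$ such that $a_i(T,x)=\kappa_i(x)\,a_1(T,x)$ for $x$ near $x_0$, where the $\kappa_i$ are scalar and $\kappa_1(x_0),\dots,\kappa_N(x_0)$ are pairwise distinct.
\end{itemize}
For scalar diffusivities, (H1) only asks that they take $N$ different values at one point of $\{T\}\times\omega$.

\begin{theo}\label{th1}
Assume \emph{(H1)} and let $M>0$. There exists $C>0$ such that, for all potentials with $\|c_i\|_{L^\infty(Q_T)}\leqslant M$ and every $y^0\in L^2(\Omega)^N$, there is a control $u$ for which the solution of \eqref{primal} satisfies \eqref{goal} and
$$\|u\|_{L^2(\omega_T)}\leqslant C\|y^0\|_{L^2(\Omega)^N}.$$
Moreover, as $u$ ranges over $L^2(\omega_T)$, the averages $\sum_i\theta_iy_i(T)$ form a dense subset of $L^2(\Omega)$.
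\end{theo}

Since the cost is uniform in the potentials, nonlinear terms can be added.

\begin{theo}\label{th2}
Assume \emph{(H1)}. Let $F_1,\dots,F_N\in C^1(\mathbb R)$ have bounded derivatives and vanish at $0$. Replace $c_iy_i$ by $F_i(y_i)$ in \eqref{primal}. Then, for every $y^0\in L^2(\Omega)^N$, there exists $u\in L^2(\omega_T)$ such that \eqref{goal} holds.
\end{theo}

\begin{rmq}
\begin{itemize}
\item The initial state may depend on the scenario. The usual definition, in which $y^0_1=\dots=y^0_N$, is a particular case.
\item There is no minimal time and no geometric condition on $\omega$. The diffusivities need not be ordered, and they may coincide outside a small neighbourhood of $(T,x_0)$.
\item Theorem \ref{th1} is false if the $\kappa_i$ are allowed to coincide (see Section \ref{s:ex}).
\end{itemize}
\end{rmq}

\subsubsection{General diffusion matrices}

Let $a$ and $a'$ be two smooth fields of symmetric matrices near a point $x$. A \emph{common complex eikonal} of $a$ and $a'$ at $x$ is a formal power series $S\in\mathbb C[[X_1,\dots,X_d]]$ such that
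\begin{equation}\label{eik}
a(x+X)\nabla S\cdot\nabla S=a'(x+X)\nabla S\cdot\nabla S=1 .
\end{equation}
Here $a$ and $a'$ are replaced by their Taylor series, and the dot is the bilinear product of $\mathbb C^d$. These are two equations for one unknown. Our second condition excludes their solvability.
\begin{itemize}
\item[(H2)] There exist a ball $\mathcal O\subset\omega$ and $T_0\in(0,T)$ such that the $a_i$ and $c_i$ are of class $C^\infty$ and independent of $t$ on $(T-T_0,T)\times\mathcal O$. For $i\neq j$, the matrices $a_i$ and $a_j$ have no common complex eikonal at any point of $\mathcal O$.
\end{itemize}

\begin{theo}\label{th3}
Assume \emph{(H2)}. Then the conclusions of Theorem \ref{th1} hold for the given potentials $c_i$.
\end{theo}

\begin{rmq}
\begin{itemize}
\item For smooth time-independent coefficients, (H2) is generic. It holds as soon as a finite jet of $(a_1,\dots,a_N)$ at one point of $\omega$ lies in an open dense set (Lemma \ref{l:gen}).
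\item It is not enough to assume that the matrices $a_i$ are pairwise distinct everywhere in $\omega$ (see Section \ref{s:ex}). We do not claim that (H2) is necessary.
\end{itemize}
\end{rmq}

\begin{exam}
Take $d=N=2$, $\Omega\subset\{x_1>-1\}$, $a_1=I_2$, $a_2=\mathrm{diag}(2,3+x_1)$ and smooth time-independent potentials. Equations \eqref{eik} give
$$(\partial_1S)^2=\frac{2+x_1}{1+x_1},\qquad(\partial_2S)^2=-\frac1{1+x_1}.$$
Then $\partial_2\partial_1S=0$ and $\partial_1\partial_2S\neq0$, which is absurd. So (H2) holds for every $\omega$.
\end{exam}

\subsubsection{Simultaneous controllability}

The same estimates describe the data for which all the states can be brought to rest.

\begin{theo}\label{th4}
Assume \emph{(H1)} or \emph{(H2)}. There exists a finite-dimensional subspace $\mathcal V$ of $L^2(\Omega)^N$ such that a control giving $y_1(T)=\dots=y_N(T)=0$ exists if and only if $y^0\perp\mathcal V$.

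If all the coefficients are independent of $t$, then $\mathcal V$ is spanned by the $v\in H^1_0(\Omega)^N$ such that, for some $\lambda\in\mathbb R$,
\begin{equation}\label{fh}
-\Div(a_i\nabla v_i)+c_iv_i=\lambda v_i\mbox{ in }\Omega\quad(1\leqslant i\leqslant N),\qquad v_1+\dots+v_N=0\mbox{ in }\omega .
\end{equation}
\end{theo}

\begin{rmq}
\begin{itemize}
\item In the time-independent case, simultaneous null controllability is thus equivalent to the Fattorini--Hautus test. It holds, for instance, if the $N$ spectra are pairwise disjoint.
\item The space $\mathcal V$ can be nontrivial. If $e$ is a Dirichlet eigenfunction of $-\Delta$ with eigenvalue $\lambda$, take $a_1=I_d$, $a_2=2I_d$, $c_1=0$, $c_2=-\lambda$ and $v=(e,-e)$. Hence Theorem \ref{th1} does not follow from Theorem \ref{th4}: it says that this obstruction never affects the average.
\end{itemize}
\end{rmq}

\section{Observability of the adjoint system}\label{s:obs}

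In this section we reverse time in the coefficients, and we still write $a_i$ and $c_i$ for $a_i(T-\cdot,\cdot)$ and $c_i(T-\cdot,\cdot)$. Condition (H1) now concerns $t=0$, and (H2) concerns $t\in(0,T_0)$. The adjoint system is
\begin{equation}\label{dual}
\left\{\begin{array}{ll}
\partial_t\varphi_i-\Div(a_i\nabla\varphi_i)+c_i\varphi_i=0&\mbox{in }Q_T,\\
\varphi_i=0&\mbox{on }\Sigma_T,
\end{array}\right.\qquad i=1,\dots,N,
\end{equation}
and the observed quantity is
$$\Gamma\varphi:=\varphi_1+\dots+\varphi_N .$$
By a \emph{solution} of \eqref{dual} we mean a weak solution that belongs to $W(\eta,T)^N$ for every $\eta\in(0,T)$. Nothing is required as $t\to0$. We say that it has \emph{$L^2$ data} if it belongs to $W(0,T)^N$. We write $\|\cdot\|_E$ for the $L^2$ norm on a set $E$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ scalar product on $\Omega$.

We work under one of the two conditions, fixed from now on. Under (H1), \emph{all constants depend on the potentials only through the bound $M$}. Accordingly, the potentials may vary along a sequence of solutions, subject to this bound. Under (H2), the potentials are fixed.

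\subsection{Algebraic solvability}\label{s:alg}

We will use the following theorem of Gabber.

\begin{theo}[see {\cite[Theorem I]{Gabber}}]\label{gab}
Let $\mathcal D$ be a $\mathbb Q$-algebra with an increasing filtration such that $\gr\mathcal D$ is commutative and Noetherian. Let $\mathcal E$ be a finitely generated left $\mathcal D$-module, with the filtration induced by a finite set of generators. Then the radical of the annihilator of $\gr\mathcal E$ is stable under the Poisson bracket that the commutator induces on $\gr\mathcal D$.
\end{theo}

\begin{lem}\label{l:alg}
Assume \emph{(H2)}. There exist $x_0\in\mathcal O$, an integer $m\geqslant1$, a column $\mathcal M(x,\partial_x,\partial_t)$ of $N$ differential operators, and an $N\times N$ matrix $\mathcal R(x,\partial_x)$ of differential operators of order at most $2m-1$, all with smooth coefficients near $x_0$, such that every solution of \eqref{dual} satisfies
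\begin{equation}\label{elim}
\partial_t^m\varphi=\mathcal M\Gamma\varphi+\mathcal R\varphi\qquad\mbox{for }t\in(0,T_0)\mbox{ and }x\mbox{ near }x_0 .
\end{equation}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l:alg}.}

\noindent\textbf{Step 1: a field of coefficients.}
Let $\mathcal A$ be the $\mathbb Q$-algebra of functions on $\mathcal O$ generated by the entries of the $a_i$, the $c_i$, and all their derivatives. It is countable. The boundary of the zero set of a continuous function is closed and has empty interior. By Baire's theorem, there is $x_0\in\mathcal O$ that lies in none of these boundaries for the elements of $\mathcal A$. Thus an element of $\mathcal A$ that vanishes at $x_0$ vanishes near $x_0$.

Consequently, the germs $f/g$, with $f,g\in\mathcal A$ and $g(x_0)\neq0$, form a countable field $\mathbb K$ of smooth germs at $x_0$. It is stable under differentiation, and evaluation at $x_0$ embeds it in $\mathbb R$.

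\medskip\noindent\textbf{Step 2: the characteristic ideal.}
Let $\mathcal D$ be the ring of differential operators in $(\partial_t,\partial_x)$ with coefficients in $\mathbb K$. We filter it by giving weight $2$ to $\partial_t$ and weight $1$ to each $\partial_{x_k}$. Then $\gr\mathcal D=\mathbb K[\tau,\xi]$, with the bracket
$$\{f,g\}=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g .$$
Let $(e_i)$ be the canonical basis of $\mathcal D^N$. Let $\mathcal U$ be the left submodule generated by
$$e_1+\dots+e_N\qquad\mbox{and}\qquad\big(\partial_t-\Div(a_i\nabla\,\cdot\,)+c_i\big)e_i,\quad1\leqslant i\leqslant N .$$
Give $\mathcal E:=\mathcal D^N/\mathcal U$ the quotient filtration, and let $I$ be the annihilator of $\gr\mathcal E$. It is a homogeneous ideal. We claim that
\begin{equation}\label{claim}
\tau\in\sqrt I .
\end{equation}

Suppose not. Then one of the finitely many minimal primes over $I$, say $\mathfrak p$, does not contain $\tau$. It is homogeneous. It is also stable under the bracket. Indeed, choose $g\notin\mathfrak p$ that lies in all the other minimal primes. For $f,f'\in\mathfrak p$, Theorem \ref{gab} gives $\{gf,gf'\}\in\sqrt I$, and this bracket equals $g^2\{f,f'\}$ modulo $\mathfrak p$.

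Set $q_i:=\tau-a_i\xi\cdot\xi$. The module $\gr\mathcal E$ is generated by the classes $\bar e_i$, which satisfy $q_i\bar e_i=0$ and $\sum_i\bar e_i=0$. Hence $\prod_{i\neq l}q_i\in I$ for every $l$. Taking $l=1$, we find some $q_j\in\mathfrak p$. Taking then $l=j$, we obtain
\begin{equation}\label{two}
q_i,\,q_j\in\mathfrak p\quad\mbox{for some }i\neq j .
\end{equation}

\noindent\textbf{Step 3: construction of an eikonal.}
Let $\mathbb F$ be the fraction field of $\mathbb K[\tau,\xi]/\mathfrak p$. It is finitely generated over the countable field $\mathbb K$, so the evaluation at $x_0$ extends to an embedding of $\mathbb F$ in $\mathbb C$. Let $(\tau_0,\xi_0)$ be the image of $(\tau,\xi)$. An element of $\mathbb K[\tau,\xi]$ vanishes at $(x_0,\tau_0,\xi_0)$ exactly when it lies in $\mathfrak p$. In particular $\tau_0\neq0$.

Since $\mathfrak p$ is a homogeneous prime that does not contain $\tau$, we have $\mathfrak p\cap\mathbb K[\tau]=\{0\}$. The local ring $\mathbb K[\tau,\xi]_{\mathfrak p}$ is therefore a localization of $\mathbb K(\tau)[\xi]$. By the Jacobian criterion in characteristic zero, its maximal ideal is generated by some $f_1,\dots,f_\nu\in\mathfrak p$ such that the matrix $(\partial_{\xi_l}f_k)$ has rank $\nu$ over $\mathbb F$. We renumber the coordinates so that its first $\nu$ columns are independent. A double prime will denote the last $d-\nu$ coordinates.

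Put $\tau=\tau_0$ and take Taylor expansions at $(x_0,\xi_0)$, with $X=x-x_0$. This defines a ring morphism from $\mathbb K[\tau,\xi]_{\mathfrak p}$ to $\mathbb C[[X,\xi-\xi_0]]$ that preserves the bracket. The ideal $\mathfrak J$ generated by the image of $\mathfrak p$ is stable under the bracket, and it is generated by the images of $f_1,\dots,f_\nu$. By the formal implicit function theorem, it is also generated by series of the form
$$g_k=\xi_k-H_k(X,\xi''),\qquad1\leqslant k\leqslant\nu .$$
The bracket $\{g_k,g_l\}$ lies in $\mathfrak J$ and does not depend on $\xi_1,\dots,\xi_\nu$. Hence it is zero.

This is Jacobi's compatibility condition for the equations $E_k:=g_k(X,\nabla S)=0$, $1\leqslant k\leqslant\nu$. Let us recall how they are solved. Set $S=\xi_0''\cdot X''$ on $\{X_1=\dots=X_\nu=0\}$. For $k=\nu,\dots,1$ in turn, extend $S$ to $\{X_1=\dots=X_{k-1}=0\}$ by solving the formal Cauchy problem $\partial_kS=H_k(X,\nabla''S)$. Then $\nabla S(0)=\xi_0$, and $E_l$ vanishes on $\{X_1=\dots=X_{l-1}=0\}$. In particular $E_1=0$. With $V_k:=\partial_k-\nabla_{\xi''}H_k(X,\nabla''S)\cdot\nabla''$, the chain rule gives
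$$V_kE_l-V_lE_k=\{g_k,g_l\}(X,\nabla S)=0 .$$
If $E_1=\dots=E_{l-1}=0$, then $V_kE_l=0$ for all $k<l$. Looking at the terms of $E_l$ of lowest degree in $(X_1,\dots,X_{l-1})$, we get $E_l=0$.

Thus every element of $\mathfrak J$ vanishes for $\xi=\nabla S$. By \eqref{two}, $S/\sqrt{\tau_0}$ is a common complex eikonal of $a_i$ and $a_j$ at $x_0$. This contradicts (H2) and proves \eqref{claim}.

\medskip\noindent\textbf{Step 4: conclusion.}
Take $m\geqslant1$ such that $\tau^m\in I$. For each $l$, $\partial_t^me_l$ is then the sum of an element of $\mathcal U$ and of a row of operators of weight at most $2m-1$. Only finitely many germs occur in these identities, so they hold on a neighbourhood of $x_0$. We apply them to $\varphi$, which is smooth on $(0,T_0)\times\mathcal O$. The element of $\mathcal U$ yields a differential operator applied to $\Gamma\varphi$. In the remaining row we use \eqref{dual} to replace time derivatives by space derivatives. This gives \eqref{elim}.
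\cqfd

The next lemma is not needed for the proofs of the theorems. It justifies that (H2) is generic, by a count of jets of the kind used in \cite[Section 2.3.8]{Gromov}.

\begin{lem}\label{l:gen}
There exist $k=k(d)$ and a closed set with empty interior in the space of pairs of $k$-jets of positive definite matrices, with the following property. If the $k$-jet of $(a,a')$ at a point lies outside this set, then $a$ and $a'$ have no common complex eikonal at any nearby point.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l:gen}.}
Consider the triples $(a,S,a')$, where $a$ and $a'$ are $k$-jets, $S$ is a complex polynomial of degree at most $k+1$ with $S(0)=0$, and \eqref{eik} holds up to degree $k$. They form a real semialgebraic set.

Fix $a$. Some component of $a(0)\nabla S(0)$, say the $l$-th, is nonzero. The first equation then determines $S$ from $\nabla S(0)$ and the restriction of $S$ to $\{X_l=0\}$. So $S$ ranges over a set of dimension $O(k^{d-1})$. Now fix $S$ as well. The real part of $\nabla S(0)\otimes\nabla S(0)$ is nonzero, so the real part of the second equation imposes $\binom{k+d}{d}$ independent affine conditions on $a'$.

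For large $k$, the projection of our set to the pairs $(a,a')$ is therefore semialgebraic of positive codimension. Its closure has the required property.
\cqfd

We can now state the local consequence of (H1) or (H2) on which the rest of the proof is based. We write $B_s$ for the ball $B(x_0,s)$. Given $m$, we denote by $\mathcal P$ the space of functions $\sum_{j<m}t^jp_j(x)$, where the $p_j$ are square integrable and $\mathbb R^N$-valued.

\begin{prop}\label{p:loc}
There exist $x_0\in\omega$, $r>0$ with $B_{4r}\subset\omega$, and integers $m\geqslant1$ and $n\geqslant0$, with $n=0$ under \emph{(H1)}, for which the following holds. Let $J\subset\subset J'$ be bounded open intervals and let $\varepsilon>0$. Then there exist $t_*\in(0,T)$ and $C>0$ such that, for all cylinders
$$Z=(t+h^2J)\times B(x,h),\qquad Z'=(t+h^2J')\times B(x,2h)$$
with $Z'\subset(0,t_*)\times B_{3r}$, every solution of \eqref{dual} satisfies
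\begin{equation}\label{loc}
\inf_{p\in\mathcal P}\|\varphi-p\|_Z\leqslant\varepsilon\|\varphi\|_{Z'}+Ch^{-n}\|\Gamma\varphi\|_{Z'} .
\end{equation}
\end{prop}

\noindent\textbf{Proof of Proposition \ref{p:loc}.}
The inclusion imposed on $Z'$ forces $h^2|J'|\leqslant t_*$, so $h$ is small when $t_*$ is. We use the rescaled function $\psi(s,z):=\varphi(t+h^2s,x+hz)$ on $Z_1:=J\times B(0,1)$ and $Z_1':=J'\times B(0,2)$.

\medskip\noindent\textbf{Case of (H1).}
Choose $r$ such that, on $\overline{B_{4r}}\subset\omega$, the matrices $a_i(0,\cdot)$ are proportional and the $\kappa_i$ are pairwise distinct. Take $m=N-1$ and $n=0$. Suppose that the statement fails for some $J$, $J'$ and $\varepsilon$. Using this with $t_*=1/k$ and $C=k$, we obtain rescaled solutions $\psi^k$ such that
$$\|\psi^k\|_{Z_1'}=1,\qquad\|\Gamma\psi^k\|_{Z_1'}\leqslant1/k,\qquad\inf_{p\in\mathcal P}\|\psi^k-p\|_{Z_1}\geqslant\varepsilon .$$
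After extraction, the centres $x_k$ tend to some $x_\infty\in\overline{B_{3r}}$. The rescaled matrices converge uniformly to $\kappa_ia_1(0,x_\infty)$, where $\kappa_i:=\kappa_i(x_\infty)$, and the rescaled potentials are $O(Mh_k^2)$. By Caccioppoli's inequality and the Aubin--Lions lemma, a subsequence of $\psi^k$ converges in $L^2(Z_1)$. The limit $\psi$ does not belong to $\mathcal P$, and it satisfies
$$\partial_s\psi_i=\kappa_iL\psi_i,\qquad\Gamma\psi=0,\qquad\mbox{where }L:=\Div(a_1(0,x_\infty)\nabla\,\cdot\,).$$
These operators have constant coefficients, so they commute, and
$$0=\prod_{j\neq i}(\partial_s-\kappa_jL)\,\Gamma\psi=\prod_{j\neq i}\Big(1-\frac{\kappa_j}{\kappa_i}\Big)\,\partial_s^{N-1}\psi_i .$$
Hence $\psi\in\mathcal P$, which is a contradiction.

\medskip\noindent\textbf{Case of (H2).}
Take $x_0$ and $m$ from Lemma \ref{l:alg}, and $r$ such that \eqref{elim} holds on $B_{4r}\subset\mathcal O$. Let $q\geqslant1$ bound the order of $\mathcal M$. We take $t_*<T_0$ so small that $h\leqslant1$. The rescaled coefficients are then bounded in every $C^k$. By interior parabolic regularity, $\|\psi\|_{H^k(Z_1)}\leqslant C_k\|\psi\|_{Z_1'}$ for every $k$. Taylor's formula in $s$, identity \eqref{elim} and interpolation between $L^2(Z_1)$ and $H^{2q}(Z_1)$ give
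\begin{align*}
\inf_{p\in\mathcal P}\|\psi-p\|_{Z_1}\leqslant C\|\partial_s^m\psi\|_{Z_1}
&\leqslant Ch\|\psi\|_{Z_1'}+Ch^{-2q}\|\Gamma\psi\|_{H^q(Z_1)}\\
&\leqslant Ch\|\psi\|_{Z_1'}+Ch^{-2q}\|\Gamma\psi\|_{Z_1'}^{1/2}\|\psi\|_{Z_1'}^{1/2}.
\end{align*}
The factor $h$ in the first term appears because $\mathcal R$ has order at most $2m-1$. For $t_*$ small, Young's inequality yields \eqref{loc} with $n=4q$.
\cqfd

\subsection{Weighted estimates}\label{s:w}

We keep $x_0$, $r$, $m$ and $n$ from Proposition \ref{p:loc}. Let $K>0$ be arbitrary. We consider two choices of a weight $w$, a time scale $\sigma$ and a pair of balls $B'\subset\subset B''$.
\begin{itemize}
\item[(A)] With $\rho(x):=Kr^{-2}\dist(x,B_r)^2$,
$$w=t^ne^{-\rho(x)/t},\qquad\sigma=\frac{t^2}{t+\rho(x)},\qquad B'=B_{2r},\quad B''=B_{3r}.$$
\item[(B)] With $\gamma>0$, $\delta\in(0,1)$ and a fixed $\zeta\in C_c^\infty(B_{r/3},[0,1])$ equal to $1$ on $B_{r/4}$,
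$$w=\exp\Big(\frac\gamma t+\frac{K\zeta(x)}{t+\delta}\Big),\qquad\sigma=t^2,\qquad B'=B_{r/3},\quad B''=B_{r/2}.$$
\end{itemize}
The first choice will give an inequality with a compact remainder. The second will give a uniqueness result.

\begin{prop}\label{p:w}
In both cases there exist $t_1\in(0,T)$ and $C>0$, independent of $\delta$, with the following property. Set $U:=(0,T)\times B''$ and $U_1:=(0,t_1)\times B'$. Then every solution of \eqref{dual} with $\|w\varphi\|_U<\infty$ satisfies
\begin{equation}\label{west}
\|w\varphi\|_U\leqslant2\|w\varphi\|_{U\setminus U_1}+C\|w\sigma^{-n/2}\Gamma\varphi\|_U .
\end{equation}
\end{prop}

\noindent\textbf{Proof of Proposition \ref{p:w}.}
For a large constant $\Lambda$, set $\ell:=\Lambda\sigma$ in case (A) and $\ell:=-\Lambda\sigma$ in case (B). For small $t$, define the finite difference
$$D\varphi(t,x):=\sum_{j=0}^m(-1)^j\binom mj\varphi\big(t+j\ell(t,x),x\big).$$
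It vanishes on $\mathcal P$. There are three steps.
\begin{itemize}
\item First we bound $\varphi-D\varphi$, using that $w$ increases in the direction of $\ell$. This is a weighted inequality of Hardy--Marchaud type.
\item Next we check that $w$ and $\sigma$ vary slowly at the scale $\sigma$.
\item Finally we bound $D\varphi$ by summing the inequalities \eqref{loc}.
\end{itemize}

\noindent\textbf{Step 1.}
We claim that $\Lambda$ can be chosen so that, for $1\leqslant j\leqslant m$ and $t$ small enough,
\begin{equation}\label{gain}
\partial_t(t+j\ell)\geqslant\frac12,\qquad\partial_t(t+j\ell)\,\frac{w(t+j\ell,x)^2}{w(t,x)^2}\geqslant4^{m+2}.
\end{equation}
In case (A), put $\beta:=t/(t+\rho)\in(0,1]$. Then $\sigma=\beta t$, $\partial_t\sigma=\beta(2-\beta)\geqslant\beta$ and $\beta\rho/t=1-\beta$. So $\partial_t(t+j\ell)\geqslant1+j\Lambda\beta$, and the second quantity in \eqref{gain} is at least
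$$(1+j\Lambda\beta)\exp\Big(\frac{2j\Lambda(1-\beta)}{1+j\Lambda\beta}\Big)\geqslant1+j\Lambda\beta+2j\Lambda(1-\beta)\geqslant\Lambda .$$
In case (B), $\partial_t(t+j\ell)=1-2j\Lambda t\geqslant1/2$ for small $t$, and $w(t+j\ell,x)\geqslant e^{\gamma\Lambda}w(t,x)$. This proves the claim, and we fix $\Lambda$.

For $t_1$ small, the change of variable $t\mapsto t+j\ell(t,x)$ at fixed $x$ and \eqref{gain} give
\begin{equation}\label{hardy}
\|w(\varphi-D\varphi)\|_{U_1}\leqslant\sum_{j=1}^m\binom mj2^{-m-2}\|w\varphi\|_U\leqslant\frac14\|w\varphi\|_U .
\end{equation}

\noindent\textbf{Step 2.}
Let $z=(t,x)$ with $t\leqslant1$, so that $\sigma(z)\leqslant t$. For every $R\geqslant1$ there is $C_R\geqslant1$, independent of $\delta$, such that the conditions
$$z'=(t',x'),\qquad t'\geqslant t/2,\qquad|t'-t|\leqslant R\sigma(z),\qquad|x'-x|\leqslant2\sqrt{\sigma(z)}$$
imply
\begin{equation}\label{slow}
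C_R^{-1}\leqslant\frac{\sigma(z')}{\sigma(z)}\leqslant C_R,\qquad C_R^{-1}\leqslant\frac{w(z')}{w(z)}\leqslant C_R .
\end{equation}
Indeed, $t/2\leqslant t'\leqslant(1+R)t$. In case (B), it remains to use $|\partial_t\log w|\leqslant C/t^2$ and $|\nabla\log w|\leqslant C/t$. In case (A), $\sqrt\rho$ is Lipschitz, so $|\sqrt{\rho(x')}-\sqrt{\rho(x)}|\leqslant C\sqrt{\sigma(z)}\leqslant C\sqrt t$. Hence $t'+\rho(x')$ is comparable to $t+\rho(x)$, and
$$\Big|\frac{\rho(x')}{t'}-\frac{\rho(x)}t\Big|\leqslant C\frac{\sqrt{\sigma(z)(t+\rho(x))}}t+2R\frac{\rho(x)\sigma(z)}{t^2}\leqslant C+2R .$$

\noindent\textbf{Step 3.}
Let $R:=m\Lambda C_1+1$. We choose
$$J=(-\tfrac14,R),\quad J'=(-\tfrac12,R+1)\quad\mbox{in case (A)},$$
$$J=(-R,R),\quad J'=(-R-1,R+1)\quad\mbox{in case (B)}.$$
For $z=(t,x)$, let $Z(z)$ and $Z'(z)$ be the cylinders of Proposition \ref{p:loc} with $h=\sqrt{\sigma(z)}$, and let
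$$Z^0(z):=(t-h^2/4,\,t+h^2/4)\times B(x,h).$$
Fix a ball $B$ with $B'\subset\subset B\subset\subset B''$. Let $\varepsilon>0$, and let $t_*$ be given by Proposition \ref{p:loc}. If $t_1$ is small, then for every $z\in E:=(0,2t_1)\times B$ we have $Z'(z)\subset(t/2,t_*)\times B''$. In particular \eqref{slow} holds on $Z'(z)$ with the constant $C_{R+1}$.

For $z'=(t',x')\in Z^0(z)$ we have $|\ell(z')|\leqslant\Lambda C_1h^2$, so the points $(t'+j\ell(z'),x')$, $0\leqslant j\leqslant m$, lie in $Z(z)$. By the first inequality in \eqref{gain}, $D$ maps $L^2(Z(z))$ to $L^2(Z^0(z))$ with norm at most $2^{m+1}$. Since $D$ vanishes on $\mathcal P$, \eqref{loc} gives
\begin{equation}\label{cyl}
\|D\varphi\|_{Z^0(z)}^2\leqslant4^{m+2}\varepsilon^2\|\varphi\|_{Z'(z)}^2+C_\varepsilon\,\sigma(z)^{-n}\|\Gamma\varphi\|_{Z'(z)}^2 .
\end{equation}

We multiply \eqref{cyl} by $w(z)^2\sigma(z)^{-1-d/2}$, integrate over $z\in E$ and exchange the order of integration. By \eqref{slow}, $w(z)$ and $\sigma(z)$ may be replaced, up to constants, by their values at the inner variable $z'$. For fixed $z'$, the set $\{z\in E:z'\in Z'(z)\}$ has measure at most $C\sigma(z')^{1+d/2}$. For $z'\in U_1$ and $t_1$ small, the set $\{z\in E:z'\in Z^0(z)\}$ contains the cylinder
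$$|t-t'|<\frac{\sigma(z')}{4C_1},\qquad|x-x'|<\Big(\frac{\sigma(z')}{C_1}\Big)^{1/2},$$
whose measure is a fixed multiple of $\sigma(z')^{1+d/2}$. We obtain
$$\|wD\varphi\|_{U_1}\leqslant C_0\varepsilon\|w\varphi\|_U+C_\varepsilon\|w\sigma^{-n/2}\Gamma\varphi\|_U,$$
where $C_0$ does not depend on $\varepsilon$, $t_1$ or $\delta$. We take $\varepsilon=1/(4C_0)$ and then fix $t_1$. Adding \eqref{hardy}, we get
$$\|w\varphi\|_{U_1}\leqslant\frac12\|w\varphi\|_U+C\|w\sigma^{-n/2}\Gamma\varphi\|_U .$$
Since $\|w\varphi\|_U$ is finite, \eqref{west} follows.
\cqfd

Let us write out case (A). There $w=t^n$ on $(0,T)\times B_r$. Moreover $w\sigma^{-n/2}$ is bounded on $U$, and $w\leqslant Ce^{-K/t}$ on $U\setminus U_1$ because $\rho\geqslant K$ outside $B_{2r}$. Set
$$\tn\varphi:=\|t^n\varphi\|_{(0,T)\times B_r}.$$
Then, \emph{for every $K>0$}, there exists $C_K>0$ such that all the solutions of \eqref{dual} with $L^2$ data satisfy
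\begin{equation}\label{key}
\tn\varphi\leqslant C_K\Big(\|\Gamma\varphi\|_{\omega_T}+\|e^{-K/t}\varphi\|_{Q_T}\Big).
\end{equation}

\subsection{Compactness and uniqueness}\label{s:cu}

We recall the observability inequality for a single heat equation, applied to each component on the time interval $(t/2,t)$. It follows from the Carleman estimates of \cite{FI}, and of \cite{IY} for Lipschitz coefficients. The dependence of the constant on the length of the interval can be found in \cite{FZ} for the Laplacian and in \cite{GT} for the operators considered here.

\begin{lem}\label{l:fi}
Let $\omega'$ be a nonempty open subset of $\Omega$. There exists $C>0$, depending only on $\Omega$, $\omega'$, $T$, a bound for the $c_i$, and the ellipticity constants and Lipschitz norms of the $a_i$, such that every solution of \eqref{dual} satisfies
$$\|\varphi(t)\|_\Omega\leqslant Ce^{C/t}\|\varphi\|_{(t/2,t)\times\omega'},\qquad0<t\leqslant T .$$
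\end{lem}

Taking $\omega'=B_r$, we find $K_0>0$ such that
\begin{equation}\label{full}
\|\varphi(t)\|_\Omega\leqslant Ce^{K_0/t}\tn\varphi,\qquad0<t\leqslant T .
\end{equation}
We will use \eqref{key} with $K=K_1:=K_0+1$. The remainder is then compact, in the following sense.

\begin{lem}\label{l:comp}
Let $\varphi^k$ be solutions of \eqref{dual} with $\tn{\varphi^k}\leqslant1$. Along a subsequence, the potentials converge weakly-$*$ in $L^\infty(Q_T)$ and $\|e^{-K_1/t}(\varphi^k-\varphi)\|_{Q_T}\to0$, where $\varphi$ is a solution of \eqref{dual} for the limit potentials and $\tn\varphi\leqslant1$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l:comp}.}
By \eqref{full} and the energy estimate, $\varphi^k$ is bounded in $W(\eta,T)^N$ for each $\eta>0$. By the Aubin--Lions lemma and a diagonal extraction, it converges weakly in these spaces and strongly in $L^2((\eta,T)\times\Omega)^N$. This allows us to pass to the limit in the equation, and Fatou's lemma gives $\tn\varphi\leqslant1$. Finally, \eqref{full} gives $e^{-K_1/t}\|\varphi^k(t)\|_\Omega\leqslant Ce^{-1/t}$, so the contribution of $(0,\eta)$ is uniformly small.
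\cqfd

The limit may be singular at $t=0$, so we need a uniqueness result that allows for this. It states that an unobserved solution cannot have a zero initial trace on $B_r$.

\begin{prop}\label{p:uni}
Let $\varphi$ be a solution of \eqref{dual} with $\tn\varphi<\infty$ and $\Gamma\varphi=0$ in $\omega_T$. Assume that, for some $t_0>0$ and $C>0$,
\begin{equation}\label{trace}
|\langle\varphi_i(t),Y\rangle|\leqslant C\sqrt t\,\|Y\|_{H^{2n+2}}\qquad\mbox{for all }i,\ t\in(0,t_0),\ Y\in C_c^\infty(B_r).
\end{equation}
Then $\varphi=0$.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{p:uni}.}

\noindent\textbf{Step 1: regularity up to $t=0$ in $B_r$.}
Extend $\varphi$ by $0$ and $a_i$ by $a_i(0,\cdot)$ for $t<0$. Extend $c_i$ by $0$ under (H1), and as a time-independent function on $B_r$ under (H2). The extended $\varphi_i$ solves its equation in the sense of distributions on $(-1,t_0)\times B_r$. Indeed, if a test function is cut off between the times $\eta$ and $2\eta$, the term containing the derivative of the cut-off is $O(\sqrt\eta)$ by \eqref{trace}.

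Under (H2), hypoellipticity shows that $\varphi$ is smooth across $\{0\}\times B_r$. Under (H1) we have $n=0$, so $\varphi\in L^2((-1,t_0)\times B_r)^N$. For $\chi\in C_c^\infty(B_r)$, the function $v=\chi\varphi_i$ satisfies
$$\partial_tv-\Div(a_i\nabla v)=-2\Div(\varphi_ia_i\nabla\chi)+\varphi_i\Div(a_i\nabla\chi)-c_iv\in L^2((-1,t_0),H^{-1}).$$
Let $\mathcal J_\eta$ be a mollifier in $x$. Since $a_i$ is Lipschitz, Friedrichs' lemma shows that $\mathcal J_\eta(a_i\nabla v)-a_i\nabla\mathcal J_\eta v$ is bounded in $L^2$. The energy estimate for $\mathcal J_\eta v$, which vanishes for $t<0$, then shows that $v\in L^2((-1,t_0),H^1)$.

In both cases, $\chi\varphi\in W(0,T)^N$ and $\chi\varphi(0)=0$ for every $\chi\in C_c^\infty(B_r)$.

\medskip\noindent\textbf{Step 2: Gaussian decay.}
Take $\chi\in C_c^\infty(B_r)$ equal to $1$ on $B_{3r/4}$, and $\chi_1\in C_c^\infty(B_{3r/4},[0,1])$ equal to $1$ on $B_{r/2}$. For $\lambda\geqslant1$, set $G(t):=\|\chi e^{\lambda\chi_1}\varphi(t)\|_\Omega^2$. Since $\chi_1=0$ on $\Supp\nabla\chi$, the usual energy computation gives
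$$G'\leqslant C_*\lambda^2G+C\|\varphi(t)\|^2_{\Supp\nabla\chi},\qquad G(0)=0,$$
with constants independent of $\lambda$. Hence $\|\varphi(t)\|_{B_{r/2}}^2\leqslant Ce^{C_*\lambda^2t-2\lambda}$. For small $t$ we take $\lambda=1/(C_*t)$. With $\gamma:=1/(2C_*)$, we get
\begin{equation}\label{gauss}
\|e^{\gamma/t}\varphi\|_{(0,T)\times B_{r/2}}<\infty .
\end{equation}

\noindent\textbf{Step 3: faster decay and conclusion.}
Let $K>0$. We apply Proposition \ref{p:w} in case (B), with this value of $\gamma$. For $\delta>0$, $\|w\varphi\|_U$ is finite by \eqref{gauss}. On $U\setminus U_1$ we have $w\leqslant e^{K/t_1}e^{\gamma/t}$, and $\Gamma\varphi=0$ on $U$. So the right-hand side of \eqref{west} is bounded independently of $\delta$. Letting $\delta\to0$, we obtain
$$\|e^{K/t}\varphi\|_{(0,T)\times B_{r/4}}<\infty\qquad\mbox{for every }K>0 .$$
We choose $K$ larger than the constant of Lemma \ref{l:fi} for $\omega'=B_{r/4}$. This lemma then gives $\|\varphi(t)\|_\Omega\to0$ as $t\to0$, and the energy estimate yields $\varphi=0$.
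\cqfd

We arrive at the averaged observability inequality.

\begin{prop}\label{p:obs}
There exists $C>0$ such that, for every $\varphi^0\in L^2(\Omega)$, the solution of \eqref{dual} with $\varphi(0)=(\theta_1\varphi^0,\dots,\theta_N\varphi^0)$ satisfies
\begin{equation}\label{obs}
\|\varphi(T)\|_\Omega+\tn\varphi\leqslant C\|\Gamma\varphi\|_{\omega_T}.
\end{equation}
\end{prop}

\noindent\textbf{Proof of Proposition \ref{p:obs}.}
By \eqref{full}, it is enough to bound $\tn\varphi$. If this is impossible, there are solutions $\varphi^k$ with data of the above form such that $\tn{\varphi^k}=1$ and $\|\Gamma\varphi^k\|_{\omega_T}\to0$. Let $\varphi$ be the limit given by Lemma \ref{l:comp}. Then $\Gamma\varphi=0$ in $\omega_T$. Passing to the limit in \eqref{key}, we find $1\leqslant C\|e^{-K_1/t}\varphi\|_{Q_T}$, so $\varphi\neq0$. By Proposition \ref{p:uni}, we will have a contradiction once \eqref{trace} is checked.

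Let $Y\in C_c^\infty(B_r)$ and $g(t):=\langle\varphi_i^k(t),Y\rangle$. We claim that
\begin{equation}\label{gprime}
\|g'\|_{(0,t_0)}\leqslant C\|Y\|_{H^{2n+2}},
\end{equation}
with $t_0$ and $C$ independent of $k$. Under (H1), this follows from $n=0$ and $g'=\langle\varphi_i^k,\Div(a_i\nabla Y)-c_iY\rangle$. Under (H2), we take $t_0=T_0$ and iterate this identity, which gives
$$\|t^ng^{(p)}\|_{(0,t_0)}\leqslant C\|Y\|_{H^{2n+2}},\qquad1\leqslant p\leqslant n+1 .$$
We then apply Hardy's inequality
$$\|t^jv\|_{(0,t_0)}\leqslant C\big(\|t^{j+1}v\|_{(0,t_0)}+\|t^{j+1}v'\|_{(0,t_0)}\big)$$
for $j=n-1,\dots,0$ in turn, with $v=g^{(p)}$ and $1\leqslant p\leqslant j+1$. This proves \eqref{gprime}.

By \eqref{gprime}, $|g(t)-g(0)|\leqslant C\sqrt t\,\|Y\|_{H^{2n+2}}$. Since $\sum_i\theta_i=1$, we have $\varphi_i^k(0)=\theta_i\Gamma\varphi^k(0)$. Therefore
$$|\langle\varphi_i^k(t)-\theta_i\Gamma\varphi^k(t),Y\rangle|\leqslant C\sqrt t\,\|Y\|_{H^{2n+2}},\qquad0<t<t_0 .$$
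Letting $k\to\infty$ and using $\Gamma\varphi=0$ in $\omega_T$, we obtain \eqref{trace} for almost every $t$, and then for every $t\in(0,t_0)$ by continuity.
\cqfd

\section{Averaged and simultaneous controllability}\label{s:con}

If $y$ solves \eqref{primal} and $\varphi$ is a solution of \eqref{dual} with $L^2$ data, then
\begin{equation}\label{duality}
\langle y(T),\varphi(0)\rangle-\langle y^0,\varphi(T)\rangle=\iint_{\omega_T}u(t,x)\,\Gamma\varphi(T-t,x)\,dx\,dt .
\end{equation}

\noindent\textbf{Proof of Theorems \ref{th1} and \ref{th3}.}
Consider the solutions of \eqref{dual} with $\varphi(0)=(\theta_i\varphi^0)_i$ and $\varphi^0\in L^2(\Omega)$. By \eqref{obs}, the linear form
$$\Gamma\varphi(T-\cdot)|_{\omega_T}\longmapsto-\langle y^0,\varphi(T)\rangle$$
is well defined on a subspace of $L^2(\omega_T)$, with norm at most $C\|y^0\|_\Omega$. It is represented by some $u$ with $\|u\|_{\omega_T}\leqslant C\|y^0\|_\Omega$. For this control, \eqref{duality} reads $\langle\sum_i\theta_iy_i(T),\varphi^0\rangle=0$ for all $\varphi^0$, which is \eqref{goal}.

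For the density, we may assume by linearity that $y^0=0$. If $\varphi^0$ is orthogonal to all the reachable averages, \eqref{duality} shows that $\Gamma\varphi=0$ in $\omega_T$. By \eqref{obs} and \eqref{full}, $\varphi=0$. Hence $\varphi^0=\Gamma\varphi(0)=0$.
\cqfd

\noindent\textbf{Proof of Theorem \ref{th2}.}
We use the classical fixed point argument for semilinear control problems. Write $F_i(s)=G_i(s)s$, where $G_i$ is continuous and $|G_i|\leqslant M$, and let $C$ be the constant of Theorem \ref{th1}. For $z\in L^2(Q_T)^N$, let $\mathcal F(z)$ be the set of solutions of \eqref{primal} with $c_i=G_i(z_i)$ that satisfy \eqref{goal} and come from a control with $\|u\|_{\omega_T}\leqslant C\|y^0\|_\Omega$.

The set $\mathcal F(z)$ is convex, and it is nonempty by Theorem \ref{th1}. It lies in a fixed closed ball of $W(0,T)^N$, which is a compact convex subset of $L^2(Q_T)^N$. The graph of $\mathcal F$ is closed. Indeed, let $z^k\to z$ and $y^k\to y$ in $L^2(Q_T)^N$ with $y^k\in\mathcal F(z^k)$. Then $G_i(z_i^k)y_i^k\to G_i(z_i)y_i$ in $L^2(Q_T)$. After extraction, the controls converge weakly and $y^k\rightharpoonup y$ in $W(0,T)^N$, so $y\in\mathcal F(z)$. By the Kakutani--Fan--Glicksberg theorem, there is $y\in\mathcal F(y)$. It solves the semilinear system and satisfies \eqref{goal}.
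\cqfd

\noindent\textbf{Proof of Theorem \ref{th4}.}
Here the potentials are fixed. By \eqref{full} and the energy estimate, the solutions of \eqref{dual} for which
$$\|\varphi\|_{\mathcal X}^2:=\tn\varphi^2+\|\Gamma\varphi\|_{\omega_T}^2$$
is finite form a Hilbert space, on which $\varphi\mapsto\varphi(T)$ is continuous. Let $\mathcal X$ be the closure in this space of the solutions with $L^2$ data. By Lemma \ref{l:comp}, the map $\varphi\mapsto e^{-K_1/t}\varphi$ is compact from $\mathcal X$ to $L^2(Q_T)^N$. By density, \eqref{key} holds on $\mathcal X$ with $K=K_1$.

So the bounded operator $\Gamma:\mathcal X\to L^2(\omega_T)$ is bounded from below up to a compact term. By Peetre's lemma, its kernel $\mathcal N$ is finite-dimensional and
\begin{equation}\label{peetre}
\dist_{\mathcal X}(\varphi,\mathcal N)\leqslant C\|\Gamma\varphi\|_{\omega_T},\qquad\varphi\in\mathcal X .
\end{equation}
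Set $\mathcal V:=\{\varphi(T):\varphi\in\mathcal N\}$. By \eqref{duality}, $y^0$ can be steered to $y(T)=0$ if and only if there is $C'>0$ such that $|\langle y^0,\varphi(T)\rangle|\leqslant C'\|\Gamma\varphi\|_{\omega_T}$ for all the solutions with $L^2$ data, or equivalently for all $\varphi\in\mathcal X$. By \eqref{peetre}, this holds exactly when $y^0\perp\mathcal V$.

Now let the coefficients be independent of $t$. Let $A$ be the diagonal operator with entries $-\Div(a_i\nabla\,\cdot\,)+c_i$ and Dirichlet conditions. It is self-adjoint with compact resolvent. If $v$ satisfies \eqref{fh}, then $e^{-\lambda t}v\in\mathcal N$, so $v\in\mathcal V$. Conversely, let $\varphi\in\mathcal N$. The restriction to $\omega$ of $\Gamma e^{-sA}\varphi(T/2)$ vanishes for $0<s<T/2$, hence for all $s>0$ by analyticity. By the uniqueness of Dirichlet series, the projection of $\varphi(T/2)$ on each eigenspace of $A$ satisfies \eqref{fh}. Only finitely many of these projections are nonzero, because $\mathcal V$ is finite-dimensional. So $\varphi(T)$ is a linear combination of solutions of \eqref{fh}.
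\cqfd

\section{Example of two equations that are not controllable in average}\label{s:ex}

We show here that some condition on the diffusion matrices is needed, and that it is not enough for them to be different. The construction uses the invariance of the equations under area-preserving changes of variables.

Let $\Omega$ be the unit disc of $\mathbb R^2$, with polar coordinates $(\varrho,\vartheta)$. Let $\omega=\{2/3<\varrho<1\}$, $N=2$ and $\theta_1=\theta_2=1/2$. Choose $\alpha\in C^\infty([0,1])$ equal to $\pi$ on $[0,1/3]$ and to $0$ on $[2/3,1]$. The map
$$\Phi(\varrho,\vartheta):=(\varrho,\vartheta+\alpha(\varrho))$$
is a smooth area-preserving diffeomorphism of $\overline\Omega$. It equals $\mathrm{Id}$ on $\omega$ and $-\mathrm{Id}$ on $\{\varrho<1/3\}$. With $x^\perp=(-x_2,x_1)$, set $b:=I_2+x^\perp\otimes x^\perp$, so that $\Div(b\nabla\,\cdot\,)=\Delta+\partial_\vartheta^2$. We take the smooth time-independent coefficients
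$$a_1=I_2,\qquad c_1=1,\qquad a_2=(D\Phi)^{-1}(b\circ\Phi)(D\Phi)^{-\top},\qquad c_2=0 .$$
Since $\det D\Phi=1$, every smooth function $v$ satisfies
\begin{equation}\label{conj}
\Div\big(a_2\nabla(v\circ\Phi)\big)=(\Delta v+\partial_\vartheta^2v)\circ\Phi .
\end{equation}
At every point of $\omega$ we have $a_2-a_1=x^\perp\otimes x^\perp\neq0$. However, the two matrices are not proportional there, and $S=\varrho$ is a common eikonal. So neither (H1) nor (H2) holds.

Let $\varphi^0:=f(\varrho)\cos\vartheta$ with $f\in C_c^\infty((0,1/3))$ and $f\neq0$. Let $v$ solve $\partial_tv-\Delta v+v=0$ with the Dirichlet condition and $v(0)=\varphi^0$. It has the form $v=V(t,\varrho)\cos\vartheta$, so $\partial_\vartheta^2v=-v$. By \eqref{conj},
$$\varphi:=\tfrac12\,(v,\,-v\circ\Phi)$$
solves \eqref{dual}. On $\{\varrho<1/3\}$ we have $v\circ\Phi=-v$, and on $\omega$ we have $v\circ\Phi=v$. Therefore
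$$\varphi(0)=(\theta_1\varphi^0,\theta_2\varphi^0),\qquad\Gamma\varphi=0\mbox{ in }\omega_T,\qquad\Gamma\varphi=v\mbox{ on }\{\varrho<1/3\}.$$
The function $v(T)$ is nonzero and analytic in $\Omega$, so $\Gamma\varphi(T)\neq0$. Choose the common initial state $y_1^0=y_2^0=\Gamma\varphi(T)$. By \eqref{duality}, for every control $u$,
$$\Big\langle\frac{y_1(T)+y_2(T)}2,\varphi^0\Big\rangle=\|\Gamma\varphi(T)\|_\Omega^2>0 .$$
Thus, for every $T>0$, this system is neither null controllable nor approximately controllable in average.

The same computation applies with $b=I_2$ and $c_1=0$. In that case $a_1=a_2=I_2$ in $\omega$, which shows that the $\kappa_i$ in (H1) cannot be allowed to coincide.

\footnotesize
\begin{thebibliography}{99}

\bibitem{ALL} K.~Agbo Bidi, T.~Liard and P.~Lissy. A Silverman--Meadows-type criterion for the null controllability of time-dependent coupled heat equations with non-diagonalizable diffusion matrices. arXiv:2611.12336, 2026.

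\bibitem{ABDG} F.~Ammar-Khodja, A.~Benabdallah, C.~Dupaix and M.~Gonz\'alez-Burgos. A Kalman rank condition for the localized distributed controllability of a class of linear parabolic systems. \emph{J. Evol. Equ.}, 9:267--291, 2009.

\bibitem{BE} J.~A. B\'arcena-Petisco and F.~Et-Tahri. Averaged controllability of the random Schr\"odinger equation with diffusivity following absolutely continuous distributions. arXiv:2503.04465, 2025.

\bibitem{BZ} J.~A. B\'arcena-Petisco and E.~Zuazua. Averaged dynamics and control for heat equations with random diffusion. \emph{Systems Control Lett.}, 158:105055, 2021.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.}, 30:1024--1065, 1992.

\bibitem{BM} N.~Burq and I.~Moyano. Simultaneous control for the heat equation with Dirichlet and Neumann boundary conditions. arXiv:2302.06161, 2023.

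\bibitem{CL} J.-M. Coron and P.~Lissy. Local null controllability of the three-dimensional Navier--Stokes system with a distributed control having two vanishing components. \emph{Invent. Math.}, 198:833--880, 2014.

\bibitem{CGM} J.~Coulson, B.~Gharesifard and A.-R. Mansouri. On average controllability of random heat equations with arbitrarily distributed diffusivity. \emph{Automatica}, 103:46--52, 2019.

\bibitem{DL} M.~Duprez and P.~Lissy. Bilinear local controllability to the trajectories of the Fokker--Planck equation with a localized control. \emph{Ann. Inst. Fourier}, 72, 2022.

\bibitem{FZ} E.~Fern\'andez-Cara and E.~Zuazua. The cost of approximate controllability for heat equations: the linear case. \emph{Adv. Differential Equations}, 5:465--514, 2000.

\bibitem{FI} A.~V. Fursikov and O.~Yu. Imanuvilov. \emph{Controllability of evolution equations}. Lecture Notes Series 34, Seoul National University, 1996.

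\bibitem{Gabber} O.~Gabber. The integrability of the characteristic variety. \emph{Amer. J. Math.}, 103:445--468, 1981.

\bibitem{GT} M.~Gonz\'alez-Burgos and L.~de Teresa. Controllability results for cascade systems of $m$ coupled parabolic PDEs by one control force. \emph{Port. Math.}, 67:91--113, 2010.

\bibitem{Gromov} M.~Gromov. \emph{Partial differential relations}. Springer, Berlin, 1986.

\bibitem{IY} O.~Yu. Imanuvilov and M.~Yamamoto. Carleman inequalities for parabolic equations in Sobolev spaces of negative order and exact controllability for semilinear parabolic equations. \emph{Publ. Res. Inst. Math. Sci.}, 39:227--274, 2003.

\bibitem{LaZu} M.~Lazar and E.~Zuazua. Averaged control and observation of parameter-depending wave equations. \emph{C. R. Math. Acad. Sci. Paris}, 352:497--502, 2014.

\bibitem{Lions} J.-L. Lions. \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es. Tome 1}. Masson, Paris, 1988.

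\bibitem{LiZu} P.~Lissy and E.~Zuazua. Internal observability for coupled systems of linear partial differential equations. \emph{SIAM J. Control Optim.}, 57:832--853, 2019.

\bibitem{LuZu} Q.~L\"u and E.~Zuazua. Averaged controllability for random evolution partial differential equations. \emph{J. Math. Pures Appl.}, 105:367--414, 2016. arXiv:1501.05102.

\bibitem{Niu} J.~Niu. Simultaneous control of wave systems. arXiv:2002.08060, 2020.

\bibitem{Olive} G.~Olive. Compactness-uniqueness method for null controllability. arXiv:2611.14790, 2026.

\bibitem{Zu14} E.~Zuazua. Averaged control. \emph{Automatica}, 50:3077--3087, 2014.

\bibitem{Zu16} E.~Zuazua. Stable observation of additive superpositions of partial differential equations. \emph{Systems Control Lett.}, 93:21--29, 2016.

\end{thebibliography}
\end{document}
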